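\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\allowdisplaybreaks

\begin{document}

\title{The Cauchy Problem for a Run-and-Tumble Equation\\ with Density Dependent Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run-and-tumble particles whose speed is reduced by a factor $\psi(\rho)$,
depending on the local density $\rho$, are described by a quasilinear kinetic
equation. In the absence of spatial diffusion there is no smoothing, and
velocity averaging lemmas do not apply because the transport field oscillates
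together with the solution. We construct global weak solutions in every space
dimension, for all initial data of finite entropy, when the velocities fill a
star-shaped set and $\rho\psi(\rho)$ is nondecreasing and unbounded. This
monotonicity is the condition of Tailleur and Cates for the absence of phase
separation, and we show that it is also necessary for the weak stability of
solutions. The proof rests on a compensated compactness inequality, which
bounds the effective speed of the particles from below by a harmonic mean.
\end{abstract}

\section{Introduction}

Self-propelled particles which slow down in crowded regions can be modeled by
the kinetic equation
\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_x\left[\psi(\rho)f\right]=Q(\rho,f),\qquad
\rho(t,x)=\int_V f(t,x,v)\,d\mu(v),
\end{equation}
for which we prescribe
\begin{equation}\label{eq:data}
f(0,x,v)=\bar f(x,v),\qquad x\in\T^d=\R^d/\mathbb Z^d,\quad v\in V\subset\R^d.
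\end{equation}
The unknown $f\ge0$ is the density, with respect to $dx\,d\mu(v)$, of the
particles with position $x$ and free velocity $v$. A particle runs with
velocity $\psi(\rho)v$, and at random times it tumbles to a new value of $v$.
The tumbles are described by the velocity jump operator~\cite{ODA}
\[
Q(\rho,f)(v)=\int_V\left[K(\rho,v,v')f(v')-K(\rho,v',v)f(v)\right]d\mu(v').
\]
A density dependent speed is the basic mechanism of motility induced phase
separation, see~\cite{TC,SCT}. It also appears in kinetic models of volume
exclusion~\cite{EPR} and of traffic flow~\cite{BGC}.

Throughout the paper we assume the following.
\begin{itemize}
\item[(H1)] $d\mu=M(v)\,dv$ is a probability measure with a Borel density, and
the set $V=\{M>0\}$ satisfies $\theta V\subset V$ for $0<\theta<1$.
\item[(H2)] $\psi:[0,+\infty[\,\to\,]0,1]$ is continuous and nonincreasing, and
$G(\sigma)=\sigma\psi(\sigma)\to+\infty$ as $\sigma\to+\infty$.
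\item[(H3)] $K(\sigma,v,v')$ is continuous in $\sigma$ and Borel in $(v,v')$, and
$0<\lambda\le K\le\Lambda$ for two constants $\lambda,\Lambda$.
\end{itemize}
Hypothesis (H1) covers the uniform distribution on a ball and the Gaussian
distribution. It also covers particles with unit free velocity in $\R^N$,
$N>d$, and isotropic tumbles, whose distribution depends only on the first $d$
components of position and velocity. In that case $M$ is a multiple of
$(1-|v|^2)^{(N-d-2)/2}$ on the unit ball.

Tailleur and Cates~\cite{TC} found that the large scale behavior of such a
population is governed by the free energy
\[
\Gamma(\sigma)=\int_0^\sigma\log G(\varsigma)\,d\varsigma ,
\]
and that uniform states are unstable where $G'<0$. We shall work under the
opposite condition, which makes $\Gamma$ convex:
\begin{itemize}
\item[(S)] $G$ is nondecreasing. If $K$ depends on $\sigma$, then $G$ is strictly
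increasing.
\end{itemize}
Examples are $\psi(\sigma)=(1+\sigma)^{-\alpha}$ with $0\le\alpha<1$, and the law
$\psi(\sigma)=e^{-\alpha\arctan\sigma}$ of~\cite{TC} in its whole stable range
$0\le\alpha\le2$.

For $\alpha,\beta>0$ let $h(\alpha|\beta)=\alpha\log(\alpha/\beta)-\alpha+\beta$.
With $h(0|0)=0$, $h(0|\beta)=\beta$ and $h(\alpha|0)=+\infty$, this is a nonnegative,
convex, lower semicontinuous function on $[0,+\infty[^2$. The entropy and its
dissipation are
\[
E(f)=\int_{\T^d}\left[\int_V h(f|\rho)\,d\mu+\Gamma(\rho)\right]dx,\qquad
D(f)=\int_{\T^d}\int_V\int_V h\big(f(v')|f(v)\big)\,d\mu(v')\,d\mu(v)\,dx .
\]
By (H2), $\Gamma$ is superlinear and bounded from below. We write
$\Omega_T=\,]0,T[\,\times\T^d$. The set $V$ always carries the measure $\mu$.

\begin{definition}\label{def:sol}
A function $f\ge0$, belonging to $L^1(\Omega_T\times V)$ for every $T>0$, is
called a solution of \eqref{eq:main}--\eqref{eq:data} when
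\[
\int_0^{+\infty}\!\!\int_{\T^d}\int_V
\left[f\,\partial_t\phi+\psi(\rho)f\,v\cdot\nabla_x\phi+Q(\rho,f)\,\phi\right]d\mu\,dx\,dt
+\int_{\T^d}\int_V\bar f\,\phi(0,\cdot)\,d\mu\,dx=0
\]
for all $\phi\in C^1_c([0,+\infty[\,\times\T^d\times\R^d)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and assume (H1)--(H3) and (S). For every $\bar f\ge0$ with
$\bar f\log\bar f\in L^1(\T^d\times V)$, problem \eqref{eq:main}--\eqref{eq:data}
has a solution. For a.e.\ $t>0$ this solution has the same total mass $\bar m$
as $\bar f$, and
\begin{equation}\label{eq:entropy}
E(f(t))+\lambda\int_0^tD(f(\tau))\,d\tau\le E(\bar f)+(\Lambda-\lambda)\,\bar m\,t .
\end{equation}
\end{theorem}

Our second result shows that the monotonicity of $G$ is exactly what is needed
to pass to weak limits. We call a sequence of solutions $f_n$
\emph{admissible} if the initial data converge weakly in $L^1$ and, for every
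$T>0$,
\[
f_n\in L^\infty(\Omega_T\times V),\qquad
\sup_n\int_0^T\left[E(f_n)+D(f_n)\right]dt<+\infty .
\]
No uniformity in $n$ is required of the $L^\infty$ norms.

\begin{theorem}\label{thm:stab}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] If (S) holds, every admissible sequence has a subsequence converging
to a solution, weakly in each $L^1(\Omega_T\times V)$. If $G$ is strictly
increasing, the corresponding densities converge strongly in each
$L^1(\Omega_T)$.
\item[(b)] Let $K$ be constant. The first conclusion of (a) is false whenever $G$
fails to be nondecreasing. The second one is false whenever $G$ fails to be
strictly increasing.
\end{itemize}
\end{theorem}

To our knowledge, no global existence theorem for large data was available
for~\eqref{eq:main} with a continuum of velocities and a nonconstant $\psi$,
even for $d=1$. In the kinetic theory of chemotaxis~\cite{CMPS} the
nonlinearity enters through the kernel $K$, and the transport is linear. The
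closest existence result is due to Bruna, Burger, Esposito and
Schulz~\cite{BBES}, who treat active Brownian particles with
$\psi(\rho)=1-\rho$. Their equation contains a Laplacian in $x$ and is
semilinear parabolic. Coti Zelati, Ertzbischoff and G\'erard-Varet~\cite{CEG}
study the stability of the homogeneous states of active Brownian particle
models, including the linearized problem without diffusion.

The difficulty in~\eqref{eq:main} is the compactness of $\rho$. Velocity
averaging lemmas~\cite{GLPS} have been extended to discontinuous transport
fields~\cite{LM,EKM}, but they concern a field which does not oscillate along
the sequence. Here the field is $\psi(\rho_n)v$, so one would have to assume
the compactness that is to be proved. If instead $\psi(\rho_n)-1$ is moved to
the right hand side, the source contains a full derivative in $x$ and averaging
gains nothing. Moreover, the entropy gives no bound in $L^p$ for $p>1$.

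We therefore allow the factor $\psi_n$ to oscillate. Denoting weak limits by
$f_n\wto f$, $\psi_nf_n\wto g$ and $1/\psi_n\wto a$, we prove that
\begin{equation}\label{eq:key}
a\,g\ge f .
\end{equation}
Thus the effective speed factor $g/f$ is at least the harmonic mean $1/a$. This
inequality uses no relation between $\psi_n$ and $\rho_n$. It follows from
compensated compactness, applied to pairs of particles that run on the same
line with nearly the same speed. When $\psi_n=\psi(\rho_n)$, the monotonicity of
$G$ and of $1/\psi$ gives the reverse inequality after integration in $v$. Hence
equality holds, and this identifies the limit.

The argument needs a continuum of speeds, down to zero, in each direction, and
it needs $\lambda>0$. It does not cover $V=\mathbb S^{d-1}$. For $d=1$ and
$V=\,]0,1[$, equation~\eqref{eq:main} is the kinetic traffic model of
Benzoni-Gavage and Colombo~\cite{BGC}, with an increasing flux and with changes
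of the preferred speed at an arbitrarily small rate. Existence for the original
model, in which $Q=0$, is mentioned as open in~\cite[Section~3.4]{CMR}, and we do
not settle it. Uniqueness is not addressed.

Section~\ref{sec:approx} introduces approximate solutions, and
Section~\ref{sec:entropy} derives their entropy balance and weak compactness.
Inequality~\eqref{eq:key} is proved in Section~\ref{sec:speed}. It is used in
Section~\ref{sec:conv} to obtain Theorems~\ref{thm:main} and~\ref{thm:stab}.

\section{Cell Average Approximations}\label{sec:approx}

We regularize the speed in a way that preserves the entropy structure. For
$0<\varepsilon<1$, let $\chi_1,\dots,\chi_J\ge0$ be a smooth partition of unity
on $\T^d$, with supports of diameter at most $\varepsilon$ and with
$m_j=\int\chi_j\,dx>0$. Set
\[
[u]_j=\frac1{m_j}\int_{\T^d}\chi_ju\,dx,\qquad P^\varepsilon u=\sum_j\chi_j[u]_j .
\]
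The operators $P^\varepsilon$ are contractions of $L^1(\T^d)$, and they converge
strongly to the identity as $\varepsilon\to0$. Let $v^\varepsilon=v$ for
$|v|<1/\varepsilon$ and $v^\varepsilon=0$ otherwise. Let
$\bar f^\varepsilon=\min\{\max\{\bar f,\varepsilon\},1/\varepsilon\}$, and call
$\bar m^\varepsilon$ its total mass. The approximate problem is
\begin{equation}\label{eq:approx}
\begin{cases}
\partial_tf^\varepsilon+v^\varepsilon\cdot\nabla_x\left[\psi^\varepsilon f^\varepsilon\right]
=Q(P^\varepsilon\rho^\varepsilon,f^\varepsilon),\qquad f^\varepsilon(0)=\bar f^\varepsilon,\\[1mm]
\log\psi^\varepsilon(t,x)=\sum_j\chi_j(x)\log\psi(\rho_j(t)),
\end{cases}
\end{equation}
where $\rho^\varepsilon=\int_Vf^\varepsilon d\mu$ and
$\rho_j(t)=[\rho^\varepsilon(t)]_j$.

\begin{theorem}\label{thm:approx}
Problem~\eqref{eq:approx} has a solution
$f^\varepsilon\in C([0,+\infty[,L^1(\T^d\times V))$ with constant total mass. On
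every bounded time interval, $f^\varepsilon$ lies between two positive
constants.
\end{theorem}

\begin{proof}
It is enough to construct the solution on $[0,1]$ and to iterate. Let
$\mathcal Z$ be the closed convex set of all $z\in C([0,1],\R^J)$ with
$0\le z_j\le\bar m^\varepsilon/m_j$. For $z\in\mathcal Z$ put
$\psi_z=\prod_j\psi(z_j)^{\chi_j}$ and $Q_z=Q(\sum_j\chi_jz_j,\cdot)$. The field
$\psi_zv^\varepsilon$ is continuous in $t$ and smooth in $x$, with bounds
independent of $z$ and $v$. Let $\mathcal T_z(t,\tau)$ be the push-forward of
densities along its flow. This operator is an isometry of $L^1$, it preserves
positivity, and $e^{-C}\le\mathcal T_z(t,\tau)1\le e^{C}$ with $C$ independent
of $z$. The operator $Q_z+\Lambda$ preserves positivity and is bounded on $L^1$
and on $L^\infty$. Hence the linear equation
\[
f(t)=e^{-\Lambda t}\mathcal T_z(t,0)\bar f^\varepsilon
+\int_0^te^{-\Lambda(t-\tau)}\mathcal T_z(t,\tau)\,(Q_z(\tau)+\Lambda)f(\tau)\,d\tau
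\]
has a unique solution $f_z\in C([0,1],L^1)$, given by Picard iteration, and $f_z$
lies between two positive constants. It solves
$\partial_tf_z+v^\varepsilon\cdot\nabla_x[\psi_zf_z]=Q_zf_z$, both in
distributions and along a.e.\ characteristic. Since $\int_VQ_zf_z\,d\mu=0$, its
mass is constant, and the functions $\tilde z_j=[\int_Vf_z\,d\mu]_j$ satisfy
\begin{equation}\label{eq:cell}
m_j\frac{d\tilde z_j}{dt}=\int_{\T^d}\int_V\psi_zf_z\,v^\varepsilon\cdot\nabla\chi_j\,d\mu\,dx .
\end{equation}
Thus $z\mapsto\tilde z$ maps $\mathcal Z$ into a uniformly Lipschitz, hence
relatively compact, subset of $\mathcal Z$.

The flow and its Jacobian depend continuously on $z$. Therefore $\mathcal T_z$
and $Q_z$ are continuous in $z$ for the strong operator topology of $L^1$. By
dominated convergence each Picard iterate is continuous in $z$ at any fixed
time, and so is their uniform limit $f_z(t)$. Together with the Lipschitz bound,
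this shows that $z\mapsto\tilde z$ is continuous. Schauder's theorem gives a
fixed point, that is, a solution of~\eqref{eq:approx}.
\end{proof}

\section{Entropy Estimates}\label{sec:entropy}

For a measurable family $\nu=(\nu_x)$ of probability measures on $[0,+\infty[$,
acting on the variable $\sigma$, define
\[
E(f,\nu)=\int_{\T^d}\Big\langle\nu_x,\int_Vh(f|\sigma)\,d\mu+\Gamma(\sigma)\Big\rangle\,dx .
\]
Then $E(f)=E(f,\delta_\rho)$. With the approximate solution we associate
$\nu^\varepsilon=\sum_j\chi_j\delta_{\rho_j}$.

\begin{theorem}\label{thm:entropy}
Let $\bar f$ be as in Theorem~\ref{thm:main} and set
$E^\varepsilon(t)=E(f^\varepsilon(t),\nu^\varepsilon(t))$. Then
\[
E^\varepsilon(t)+\lambda\int_0^tD(f^\varepsilon)\,d\tau
\le E^\varepsilon(0)+(\Lambda-\lambda)\,\bar m^\varepsilon t,
\qquad
\limsup_{\varepsilon\to0}E^\varepsilon(0)\le E(\bar f)<+\infty .
\]
\end{theorem}

\begin{proof}
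Let $\eta(\sigma)=\sigma\log\sigma-\sigma$ and
$\Psi(\sigma)=\int_0^\sigma\log\psi$, so that $\Gamma=\eta+\Psi$. The function
$\Psi$ is concave and nonpositive. Expanding $h$ and using
$\int\chi_j\rho^\varepsilon dx=m_j\rho_j$, we find
\[
E^\varepsilon=\iint\eta(f^\varepsilon)\,d\mu\,dx+\sum_jm_j\Psi(\rho_j),\qquad
E(\bar f)=\iint\eta(\bar f)\,d\mu\,dx+\int\Psi(\bar\rho)\,dx ,
\]
where $\bar\rho=\int_V\bar f\,d\mu$. In particular $E(\bar f)<+\infty$. Denote by
$Q^\varepsilon$ the right hand side of the kinetic equation in~\eqref{eq:approx}.
The chain rule along characteristics gives
\[
\frac d{dt}\iint\eta(f^\varepsilon)\,d\mu\,dx
=-\iint f^\varepsilon\,v^\varepsilon\cdot\nabla\psi^\varepsilon\,d\mu\,dx
+\iint Q^\varepsilon\log f^\varepsilon\,d\mu\,dx .
\]
On the other hand, by~\eqref{eq:cell},
\[
\frac d{dt}\sum_jm_j\Psi(\rho_j)
=\iint\psi^\varepsilon f^\varepsilon\,v^\varepsilon\cdot\sum_j\log\psi(\rho_j)\nabla\chi_j\,d\mu\,dx
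=\iint f^\varepsilon\,v^\varepsilon\cdot\nabla\psi^\varepsilon\,d\mu\,dx .
\]
The transport terms cancel. Writing $f=f^\varepsilon(v)$, $f'=f^\varepsilon(v')$
and $K=K(P^\varepsilon\rho^\varepsilon,v,v')$, we have
\[
\int_VQ^\varepsilon\log f^\varepsilon\,d\mu
=-\int_V\!\int_VK\left[h(f'|f)+f'-f\right]d\mu\,d\mu
\le-\lambda\int_V\!\int_Vh(f'|f)\,d\mu\,d\mu+(\Lambda-\lambda)\rho^\varepsilon ,
\]
and the first inequality follows.

Since $\eta$ is convex with minimum at $1$, we have
$\eta(\bar f^\varepsilon)\le\eta(\bar f)$. By concavity,
$\sum_jm_j\Psi(\rho_j(0))\le\int\Psi(P^\varepsilon\rho^\varepsilon(0))\,dx$. As
$P^\varepsilon\rho^\varepsilon(0)\to\bar\rho$ in $L^1$ and $\Psi\le0$, Fatou's lemma
gives the second inequality.
\end{proof}

The two main theorems will be proved together. We consider a sequence
$(f_n,\nu_n)$ of one of the following types:
\begin{itemize}
\item[(A)] $(f_n,\nu_n)=(f^{\varepsilon_n},\nu^{\varepsilon_n})$ with
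$\varepsilon_n\to0$;
\item[(B)] $f_n$ is an admissible sequence of solutions and $\nu_n=\delta_{\rho_n}$.
\end{itemize}
Here $\rho_n=\int_Vf_n\,d\mu$. In both cases we put
\[
\sigma_n=\langle\nu_n,\sigma\rangle,\qquad
\psi_n=\exp\langle\nu_n,\log\psi\rangle,\qquad q_n=Q(\sigma_n,f_n).
\]
Then $f_n\in L^\infty(\Omega_T\times V)$, and there are $b_n\to+\infty$ such that
\begin{equation}\label{eq:fn}
\partial_tf_n+v\cdot\nabla_x[\psi_nf_n]=q_n\quad\text{in }\mathcal D'(\Omega_T),
\quad\text{for $\mu$-a.e.\ $v$ with }|v|<b_n .
\end{equation}
Moreover, for every $T>0$,
\begin{equation}\label{eq:bound}
\sup_n\int_0^T\left[E(f_n,\nu_n)+D(f_n)\right]dt<+\infty .
\end{equation}

\begin{theorem}\label{thm:weak}
Assume (S) and let $(f_n,\nu_n)$ be of type (A) or (B). For every $T>0$ the
sequence $q_n$ is equi-integrable on $\Omega_T\times V$, and
\begin{equation}\label{eq:diss}
\sup_n\int_{\Omega_T}\int_Vh(\rho_n|f_n)\,d\mu\,dx\,dt<+\infty .
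\end{equation}
Along a subsequence we have, weakly in $L^1$ on bounded time intervals,
\begin{equation}\label{eq:limits}
f_n\wto f,\qquad\psi_nf_n\wto g,\qquad1/\psi_n\wto a .
\end{equation}
There are also probability measures $\nu=\nu_{t,x}$ such that
$\langle\nu_n,\phi\rangle\wto\langle\nu,\phi\rangle$ for every continuous $\phi$
with at most linear growth. With $\rho=\int_Vf\,d\mu$, almost everywhere
\begin{equation}\label{eq:relations}
\rho=\langle\nu,\sigma\rangle,\qquad
a\le\langle\nu,1/\psi\rangle,\qquad
\int_Vg\,d\mu\le\langle\nu,G\rangle .
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:bound}, $\langle\nu_n,\Gamma\rangle$ is bounded in $L^1(\Omega_T)$.
Since $\Gamma$ is superlinear, the usual compactness of Young measures gives
$\nu$. In particular $\sigma_n$ is equi-integrable. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\psi_n\le\langle\nu_n,\psi\rangle,\qquad
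\frac1{\psi_n}\le\Big\langle\nu_n,\frac1\psi\Big\rangle,\qquad
\int_{\T^d}\Big[\int_Vh(f_n|\sigma_n)\,d\mu+\Gamma(\sigma_n)\Big]dx\le E(f_n,\nu_n).
\end{equation}
The function $1/\psi=\sigma/G$ has at most linear growth, so $1/\psi_n$ is
equi-integrable. If $\alpha>e^{k+1}\beta$ then $h(\alpha|\beta)\ge k\alpha$.
Therefore
\[
f_n\le e^{k+1}\sigma_n+\frac1k\,h(f_n|\sigma_n)\qquad\text{for every }k>0,
\]
and $f_n$ is equi-integrable. The same is then true of $\rho_n$, of $\psi_nf_n$
and of $|q_n|\le\Lambda(\rho_n+f_n)$. The Dunford--Pettis theorem
gives~\eqref{eq:limits}. Estimate~\eqref{eq:diss} follows from the bound on
$D(f_n)$ by Jensen's inequality in $v'$.

Next we claim that, for $\phi$ bounded and continuous,
\begin{equation}\label{eq:comm}
\langle\nu_n,\phi\rangle\rho_n-\langle\nu_n,\sigma\phi\rangle\to0
\qquad\text{in distributions.}
\end{equation}
In case (B) this difference vanishes. In case (A) it equals
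$\sum_j\phi(\rho_j)\chi_j(\rho^\varepsilon-\rho_j)$ with
$\varepsilon=\varepsilon_n$. Each term has zero integral in $x$ and a support of
diameter at most $\varepsilon$. Hence at each time the integral of the sum
against a test function $\zeta$ is at most
$2\varepsilon\bar m^\varepsilon\|\phi\|_\infty\|\nabla_x\zeta\|_\infty$ in
absolute value, which proves the claim.

Taking $\phi=1$ in~\eqref{eq:comm} we get the first relation
in~\eqref{eq:relations}. The second one follows from~\eqref{eq:jensen}. The third
one follows from $\psi_n\rho_n\le\langle\nu_n,\psi\rangle\rho_n$ and
from~\eqref{eq:comm} with $\phi=\psi$.
\end{proof}

\section{A Lower Bound for the Effective Speed}\label{sec:speed}

In this section $\psi_n$ is an arbitrary sequence of measurable functions with
values in $]0,1]$. We start on the rectangle $R=\,]0,T[\,\times\,]0,1[$, with
coordinates $(t,s)$. For fields $U=(u,p)$ and $U'=(u',p')$ we write
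\[
\dv U=\partial_tu+\partial_sp,\qquad U\wedge U'=up'-u'p .
\]
The div--curl lemma of Murat and Tartar~\cite{Murat,Tartar} requires $L^2$
bounds, which we do not have. We use a one-sided substitute in $L^1$. It is a
variant, with source terms, of the borderline semicontinuity of
Jacobians~\cite{CDM}, and we prove it by means of the interaction functional of
Bony~\cite{Bony}.

\begin{theorem}\label{thm:divcurl}
Let $U_n,U_n'\in L^\infty(R,\R^2)$ have nonnegative first components, and let
$w_n\le U_n\wedge U_n'$. Assume that $U_n\wto U$, $U_n'\wto U'$ and $w_n\wto w$
weakly in $L^1(R)$, and that $\dv U_n$, $\dv U'_n$ also converge weakly in
$L^1(R)$. Then $w\le U\wedge U'$ almost everywhere.
\end{theorem}

\begin{proof}
\textbf{1.} Let $\Sigma=\,]-1,1[^2$ and fix $\varphi\in C_c^\infty(\Sigma)$ with
$\varphi\ge0$ and $\int\varphi^2=1$. For a field $U=(u,p)\in L^1(\Sigma)$ with
$u\ge0$ and $\dv U\in L^1(\Sigma)$, define
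\[
\gamma=\dv(\varphi U),\qquad H=\tfrac12\sign*(\varphi u),
\]
where the convolution is in $s$. Since
$\frac d{dt}\int\varphi u\,ds=\int\gamma\,ds$ and $\varphi u\ge0$, we have
\begin{equation}\label{eq:H}
\|H\|_{L^\infty}\le\tfrac12\|\gamma\|_{L^1},\qquad
\partial_sH=\varphi u,\qquad
\partial_tH=-\varphi p+\tfrac12\sign*\gamma .
\end{equation}
For two such fields set
\[
\mathcal B(U,U')=\int_\Sigma(\gamma H'-\gamma'H)\,dt\,ds .
\]
If both fields are bounded, then
\begin{equation}\label{eq:bony}
\mathcal B(U,U')=\int_\Sigma\varphi^2\,U\wedge U'\,dt\,ds .
\end{equation}
Indeed, when $\varphi U$ and $\varphi U'$ are smooth, an integration by parts and
the antisymmetry of the kernel give
\[
\int\gamma'H=-\int\left(\varphi u'\,\partial_tH+\varphi p'\,\partial_sH\right)
=-\int\varphi U\wedge\varphi U'+\int\gamma H' .
\]
In general we mollify $\varphi U$ and $\varphi U'$. The mollified fields converge
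in $L^2$, their divergences converge in $L^1$, and the corresponding functions
$H$, $H'$ converge boundedly almost everywhere.

The functional $\mathcal B$ is sequentially continuous under weak $L^1$
convergence of the fields and of their divergences. In fact, along such a
sequence $H_n$ is bounded in $L^\infty\cap W^{1,1}(\Sigma)$ by~\eqref{eq:H}, so it
converges to $H$ boundedly and in measure, while $\gamma_n'\wto\gamma'$ in $L^1$.
Hence $\int\gamma_n'H_n\to\int\gamma'H$. The other term is treated in the same
way.

\medskip\noindent\textbf{2.} Let $z\in R$ be a Lebesgue point of $U$, $U'$,
$\dv U$, $\dv U'$ and $w$. For small $\delta>0$ write
$U^\delta=U(z+\delta\,\cdot)$ on $\Sigma$, and likewise for the other functions.
Applying~\eqref{eq:bony} to $U_n^\delta$, $(U_n')^{\delta}$ and letting
$n\to\infty$, we obtain
\[
\int_\Sigma\varphi^2w^\delta\,dt\,ds\le\mathcal B\big(U^\delta,(U')^{\delta}\big).
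\]
As $\delta\to0$, the functions $U^\delta$, $(U')^{\delta}$, $w^\delta$ converge in
$L^1(\Sigma)$ to the constants $U(z)$, $U'(z)$, $w(z)$. Moreover
$\dv U^\delta=\delta(\dv U)^\delta\to0$ in $L^1(\Sigma)$, and the same holds for
$U'$. The continuity of $\mathcal B$ and~\eqref{eq:bony} for constant fields give
$w(z)\le U(z)\wedge U'(z)$.
\end{proof}

We now consider particles on a line, with free speed $r\in\,]0,b[$. Their
effective speed is $c(r)=rg/f$. The divided differences of $c$ will be shown to
dominate a positive semidefinite kernel, a structure reminiscent of Loewner's
theorem~\cite{Loewner}. Near the diagonal, the Cauchy--Schwarz inequality then
gives a weak form of $c'\ge1/a$. A similar use of the Cauchy--Schwarz inequality
bounds from below the derivative of the rotation number of a family of circle
diffeomorphisms, see~\cite[Section~4]{Matsumoto}, which relies
on~\cite{Brunovsky}.

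\begin{theorem}\label{thm:line}
Let $0<b<+\infty$, $\psi_n:R\to\,]0,1]$, and let $f_n\ge0$ be functions on
$R\times\,]0,b[$ with $F_n=\int_0^bf_n\,dr\in L^\infty(R)$ and
\[
\partial_tf_n+r\,\partial_s[\psi_nf_n]=q_n .
\]
Assume that $f_n\wto f$, $\psi_nf_n\wto g$ and $1/\psi_n\wto a$ weakly in $L^1$,
and that $q_n$ converges weakly in $L^1$.
\begin{itemize}
\item[(i)] At almost every $(t,s)$ such that $f(t,s,\cdot)>0$ a.e., one has
$ag\ge f$ for a.e.\ $r\in\,]0,b[$.
\item[(ii)] If $\psi_n$ converges almost everywhere, then
$F_n\to F=\int_0^bf\,dr$ strongly in $L^1(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{1.} For integers $k\ge1$ let $f_n^k=\min\{f_n,k\}$. Passing to a
subsequence and omitting the variables $(t,s)$, we can assume that for every $k$
\[
f_n^k\wsto f^k,\qquad\psi_nf_n^k(r)f_n^k(r')\wsto B^k(r,r')\qquad\text{in }L^\infty .
\]
The kernel $B^k$ is symmetric and nonnegative. By equi-integrability, $f^k$
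increases to $f$ in $L^1$ and almost everywhere.

Take two intervals $I,I'\subset\,]0,b[$ with rational endpoints, with $I$ to the
left of $I'$. Set $U_n=\int_I(f_n,r\psi_nf_n)\,dr$, and define $U_n'$ in the same
way with $I'$. Then
\[
U_n\wedge U_n'=\int_I\int_{I'}(r'-r)\,\psi_nf_n(r)f_n(r')\,dr'dr
\ge\int_I\int_{I'}(r'-r)\,\psi_nf^k_n(r)f^k_n(r')\,dr'dr .
\]
By Theorem~\ref{thm:divcurl}, for a.e.\ $(t,s)$ and all $I$, $I'$, $k$,
\[
\int_I\int_{I'}(r'-r)B^k(r,r')\,dr'dr
\le\int_I\int_{I'}\left[r'f(r)g(r')-rf(r')g(r)\right]dr'dr .
\]
Since the intervals are arbitrary,
\begin{equation}\label{eq:upper}
(r'-r)B^k(r,r')\le r'f(r)g(r')-rf(r')g(r)\qquad\text{for a.e.\ }r<r' .
\end{equation}

\medskip\noindent\textbf{2.} Let $\phi\in L^1(0,b)$, $\kappa\in\R$ and
$Y_n=\int_0^b\phi f_n^k\,dr$. Taking weak limits in
$\psi_nY_n^2\ge2\kappa Y_n-\kappa^2/\psi_n$ we get, for a.e.\ $(t,s)$,
\[
\int_0^b\!\!\int_0^bB^k(r,r')\phi(r)\phi(r')\,dr\,dr'
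\ge2\kappa\int_0^b\phi f^k\,dr-\kappa^2a .
\]
Both sides are continuous in $(\phi,\kappa)\in L^1\times\R$, because $B^k$ and
$f^k$ are bounded. By separability, the exceptional set can be chosen
independent of $\phi$, $\kappa$ and $k$. Optimizing in $\kappa$ gives
\begin{equation}\label{eq:lower}
\Big(\int_0^b\phi f^k\,dr\Big)^2
\le a\int_0^b\!\!\int_0^bB^k(r,r')\phi(r)\phi(r')\,dr\,dr'
\qquad\text{for all }\phi\in L^1(0,b).
\end{equation}

\medskip\noindent\textbf{3.} Fix a point $(t,s)$, outside the exceptional sets,
at which $f>0$ for a.e.\ $r$. Define $c=rg/f$, which takes values in $[0,b]$.
By~\eqref{eq:upper} and symmetry,
\begin{equation}\label{eq:dd}
0\le\frac{B^k(r,r')}{f(r)f(r')}\le\frac{c(r')-c(r)}{r'-r}\qquad\text{for a.e.\ }(r,r').
\end{equation}
In particular, almost every $r_0\in\,]0,b[$ has the property that $c\le c(r_0)$
a.e.\ on $]0,r_0[$. Fix such an $r_0$. For $0<r<r_0-\delta$ we
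use~\eqref{eq:lower} with
\[
\phi=\frac{\mathbf 1_{[r,r+\delta]}}{\delta\max\{f,1/k\}} .
\]
Setting $\theta^k=f^k/\max\{f,1/k\}\in[0,1]$ and using~\eqref{eq:dd}, we obtain
\[
\Big(\frac1\delta\int_r^{r+\delta}\theta^k\Big)^2
\le\frac{2a}{\delta^2}\iint_{0<\xi<\xi'<\delta}
\frac{c(r+\xi')-c(r+\xi)}{\xi'-\xi}\,d\xi\,d\xi' .
\]
We integrate in $r$. The integrand on the right is nonnegative, and
\[
\int_0^{r_0-\delta}\left[c(r+\xi')-c(r+\xi)\right]dr
=\int_{r_0-\delta+\xi}^{r_0-\delta+\xi'}c\,dr-\int_\xi^{\xi'}c\,dr
\le(\xi'-\xi)\,c(r_0).
\]
Tonelli's theorem therefore gives
\[
\int_0^{r_0-\delta}\Big(\frac1\delta\int_r^{r+\delta}\theta^k\Big)^2dr\le a\,c(r_0).
\]
We let $\delta\to0$ and then $k\to\infty$. Since $f>0$, we have $\theta^k\to1$
almost everywhere. Hence $r_0\le a\,c(r_0)$, which is (i).

\medskip\noindent\textbf{4.} If $\psi_n$ converges almost everywhere, its limit
is $1/a>0$ and $g=f/a$. Then \eqref{eq:upper} becomes
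$aB^k(r,r')\le f(r)f(r')$. Let now $Y_n=\int_0^bf_n^k\,dr$, so that
$Y_n\wsto F^k=\int_0^bf^k\,dr$. Every weak$^*$ limit point of $Y_n^2$ equals
$a\iint B^k\,dr\,dr'$, which is at most $F^2$. Consequently
\[
\limsup_{n\to\infty}\int_R\frac{(Y_n-F)^2}{1+F}\,dt\,ds
\le\int_R\frac{2F(F-F^k)}{1+F}\,dt\,ds\le2\|f-f^k\|_{L^1}.
\]
Since $F_n\ge Y_n$, we also have $\|F_n-Y_n\|_{L^1}\to\|f-f^k\|_{L^1}$. By the
Cauchy--Schwarz inequality,
\[
\limsup_{n\to\infty}\|F_n-F\|_{L^1}
\le\|f-f^k\|_{L^1}+\left(2\|1+F\|_{L^1}\|f-f^k\|_{L^1}\right)^{1/2},
\]
and the right hand side tends to zero as $k\to\infty$. The argument can be
started from any subsequence, so (ii) follows.
\end{proof}

\begin{remark}
The positivity of $f$ is needed in (i). Let $\psi_0$ be smooth, periodic and
nonconstant, with values in $[1/2,1]$, and put $\psi_n=\psi_0(n(s-t))$, $b=4$.
The functions $f_n=1/(r\psi_n-1)$ for $r>3$, $f_n=0$ for $r\le3$, solve the
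equation with $q_n=0$. For $r>3$ both $\psi_nf_n$ and $1/\psi_n$ are strictly
decreasing functions of $\psi_n$, and Chebyshev's inequality gives $ag<f$. In the
next theorem the positivity is supplied by the entropy dissipation.
\end{remark}

In several dimensions $f_n$ may oscillate from one line to a parallel one, so
its weak limit on a line need not be the restriction of $f$. This causes no
harm, because \eqref{eq:key} is linear in $(f,g)$ and because $1/\psi_n$ and
$\rho_n$ do not depend on $v$. For these two sequences we can use the
compactness of the X-ray transform, whose connection with averaging lemmas is
discussed in~\cite{JV}.

\begin{theorem}\label{thm:speed}
Assume (H1). Let $\psi_n:\Omega_T\to\,]0,1]$ and
$0\le f_n\in L^\infty(\Omega_T\times V)$ satisfy \eqref{eq:fn}, \eqref{eq:diss}
and~\eqref{eq:limits}, with $q_n$ equi-integrable and $b_n\to+\infty$.
\begin{itemize}
\item[(i)] One has $ag\ge f$ almost everywhere in $\Omega_T\times V$.
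\item[(ii)] If $\psi_n$ converges almost everywhere, then
$\rho_n\to\rho=\int_Vf\,d\mu$ strongly in $L^1(\Omega_T)$.
\end{itemize}
\end{theorem}

\begin{proof}
We are free to pass to subsequences. Put $a_n=1/\psi_n$. We can assume that
$\sign(\rho_n-\rho)\wsto\xi$, and we set $\xi_n=\sign(\rho_n-\rho)-\xi$.

\medskip\noindent\textbf{1.} For $\ell=(y,\omega)\in\mathcal L=\T^d\times\mathbb S^{d-1}$
and a Borel function $u(t,x,v)$ define
\[
u^\ell(t,s,r)=u(t,y+s\omega,r\omega),\qquad
d\mu_\omega=M(r\omega)r^{d-1}dr,\qquad
\mathcal I_\ell[u]=\int_R\int_0^{+\infty}u^\ell\,d\mu_\omega\,dt\,ds .
\]
Polar coordinates and translation invariance on $\T^d$ give
\begin{equation}\label{eq:fubini}
\int_{\mathcal L}\mathcal I_\ell[u]\,d\ell=\int_{\Omega_T}\int_Vu\,d\mu\,dx\,dt .
\end{equation}
In particular the total mass $|\mu_\omega|$ is an integrable function of $\omega$.

We test \eqref{eq:fn}, for $v=r\omega$, with
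$\int_0^1\zeta(t,s)\beta(x-s\omega)\,ds$, where $\zeta\in C_c^1(R)$ and
$\beta\in C^1(\T^d)$. This yields
\[
\int_{\T^d}\beta(y)\int_R\left[f_n^\ell\,\partial_t\zeta
+r\psi_n^\ell f_n^\ell\,\partial_s\zeta+q_n^\ell\zeta\right]dt\,ds\,dy=0 .
\]
Let $\beta$ and $\zeta$ range over countable dense families. By Fubini's theorem,
for a.e.\ $\ell$ and all $n$,
\begin{equation}\label{eq:online}
\partial_tf_n^\ell+r\,\partial_s[\psi_n^\ell f_n^\ell]=q_n^\ell
\quad\text{in }\mathcal D'(R),\quad\text{for $\mu_\omega$-a.e.\ }r<b_n .
\end{equation}

\medskip\noindent\textbf{2.} For an interval $I\subset\,]0,1[$ consider the operator
$X\beta(\ell)=\int_I\beta(y+s\omega)\,ds$. It is bounded from $L^1(\T^d)$ to
$L^1(\mathcal L)$. It multiplies $e^{2\pi ik\cdot y}$ by a function of $\omega$
of modulus at most $\min\{1,1/|k\cdot\omega|\}$, whose norm in
$L^2(\mathbb S^{d-1})$ tends to zero as $|k|\to\infty$. The images of the Fourier
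modes are orthogonal, so $X$ is compact from $L^2(\T^d)$ to $L^2(\mathcal L)$. By
truncation, an equi-integrable set is arbitrarily close in $L^1$ to a bounded
subset of $L^2$. Hence $X$ maps weakly convergent sequences of $L^1(\T^d)$ to
strongly convergent sequences of $L^1(\mathcal L)$.

We apply this fact to the integrals of $a_n$, $\rho_n$, $\xi_n$ over time
intervals. After a diagonal extraction we have, for a.e.\ $\ell$ and every
rectangle $R'\subset R$ with rational vertices,
\begin{equation}\label{eq:xray}
\int_{R'}a_n^\ell\to\int_{R'}a^\ell,\qquad
\int_{R'}\rho_n^\ell\to\int_{R'}\rho^\ell,\qquad
\int_{R'}\xi_n^\ell\to0 .
\end{equation}

\medskip\noindent\textbf{3.} By the de la Vall\'ee Poussin criterion,
\eqref{eq:diss} and~\eqref{eq:fubini}, there is a nondecreasing superlinear
function $\Phi\ge0$ such that
\[
N_n(\ell)=\mathcal I_\ell\big[\Phi(f_n+\rho_n+a_n+|q_n|)+h(\rho_n|f_n)\big]
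\qquad\text{satisfies}\qquad\int_{\mathcal L}N_n\,d\ell\le C_0
\]
for all $n$. Fix $b>0$. For the two statements we use, respectively, the
uniformly bounded weights
\[
\text{(i)}\quad\theta_n=(a\psi_n-1)\mathbf 1_A,\qquad\qquad
\text{(ii)}\quad\theta_n=-\xi_n\mathbf 1_{\{|v|<b\}},
\]
where $A$ is a Borel subset of $\{\rho>0,\ a\le b,\ |v|<b\}$. Set
$Z_n(\ell)=\mathcal I_\ell[\theta_nf_n]$. We claim that a.e.\ $\ell$ has the
following property:
\begin{equation}\label{eq:claim}
\text{along any subsequence on which $N_n(\ell)$ is bounded,}\quad
\limsup Z_n(\ell)\ge0 .
\end{equation}

This is obvious if $\mu_\omega=0$. So we take $\ell$ with $0<|\mu_\omega|<+\infty$
for which \eqref{eq:online} and \eqref{eq:xray} hold and every $f_n^\ell$ is
essentially bounded. In case (ii) we also require that $\psi_n^\ell$ converge
a.e.\ in $R$. Consider a subsequence on which $N_n(\ell)$ is bounded. Then
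$a_n^\ell$ and $\rho_n^\ell$ are equi-integrable, and \eqref{eq:xray} gives
\[
a_n^\ell\wto a^\ell,\quad\rho_n^\ell\wto\rho^\ell\quad\text{in }L^1(R),\qquad
\xi_n^\ell\wsto0\quad\text{in }L^\infty(R).
\]
Along a further subsequence, $f_n^\ell$, $\psi_n^\ell f_n^\ell$ and $q_n^\ell$
converge weakly in $L^1(dt\,ds\,d\mu_\omega)$. Call $f_*$ and $g_*$ the first two
limits. Since $h$ is nonnegative, convex and lower semicontinuous,
\[
\int_R\int_0^{+\infty}h(\rho^\ell|f_*)\,d\mu_\omega\,dt\,ds
\le\liminf N_n(\ell)<+\infty .
\]
Therefore $f_*>0$ almost everywhere on $\{\rho^\ell>0\}$, with respect to
$dt\,ds\,d\mu_\omega$.

Let $b_\omega=\sup\{r<b:M(r\omega)>0\}$. By (H1), $b_\omega>0$ and $M(r\omega)>0$
for all $r\in\,]0,b_\omega[$. We apply Theorem~\ref{thm:line} on this interval to
the functions $M(r\omega)r^{d-1}f_n^\ell$, for $n$ so large that $b_n>b$. In case
(i) it gives $a^\ell g_*\ge f_*$ where $\rho^\ell>0$ and $r<b_\omega$, so that
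\[
Z_n(\ell)\to\int_R\int_0^{b_\omega}\mathbf 1_A^\ell\,(a^\ell g_*-f_*)\,d\mu_\omega\,dt\,ds\ge0 .
\]
In case (ii) it shows that $F_n=\int_0^{b_\omega}f_n^\ell\,d\mu_\omega$ converges
strongly in $L^1(R)$, so that $Z_n(\ell)=-\int_R\xi_n^\ell F_n\,dt\,ds\to0$. This
proves~\eqref{eq:claim}.

\medskip\noindent\textbf{4.} Fix $\delta>0$. Since $\theta_n$ is uniformly bounded
and $\Phi$ is superlinear, there is a constant $C_\delta$ such that
\begin{equation}\label{eq:minorant}
Z_n(\ell)+\delta N_n(\ell)\ge-C_\delta|\mu_\omega| .
\end{equation}
It follows that $\liminf_n[Z_n(\ell)+2\delta N_n(\ell)]\ge0$ for a.e.\ $\ell$.
Otherwise this quantity would stay below a negative constant along a
subsequence. On that subsequence $N_n(\ell)$ would be bounded
by~\eqref{eq:minorant}, and $Z_n(\ell)$ would stay below the same negative
constant, contradicting~\eqref{eq:claim}.

The right hand side of~\eqref{eq:minorant} is integrable on $\mathcal L$, so
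Fatou's lemma gives $\liminf_n\int_{\mathcal L}Z_n\,d\ell\ge-2\delta C_0$.
Letting $\delta\to0$ and using~\eqref{eq:fubini}, we conclude that
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\int_{\Omega_T}\int_V\theta_nf_n\,d\mu\,dx\,dt\ge0 .
\end{equation}

In case (i) this says that $\int_A(ag-f)\ge0$. As $A$ and $b$ are arbitrary,
$ag\ge f$ where $\rho>0$. Where $\rho=0$ we have $f=0$, and the inequality is
trivial.

In case (ii) we let $b\to+\infty$. The integral of $f_n$ over $\{|v|\ge b\}$ is
uniformly small by equi-integrability, so \eqref{eq:fatou} gives
$\limsup_n\int\xi_n\rho_n\le0$. Finally,
\[
\|\rho_n-\rho\|_{L^1}=\int_{\Omega_T}\xi_n\rho_n-\int_{\Omega_T}\xi_n\rho
+\int_{\Omega_T}\xi\,(\rho_n-\rho),
\]
and the last two integrals tend to zero.
\end{proof}

\section{Convergence of the Approximations}\label{sec:conv}

We now use the relation between the speed and the density.

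\begin{theorem}\label{thm:conv}
In the setting of Theorem~\ref{thm:weak}, one has $g=\psi(\rho)f$ almost
everywhere. If $G$ is strictly increasing, then $\rho_n\to\rho$ and
$\sigma_n\to\rho$ strongly in each $L^1(\Omega_T)$. In all cases
$q_n\wto Q(\rho,f)$ weakly in each $L^1(\Omega_T\times V)$.
\end{theorem}

\begin{proof}
\textbf{1.} Both $G$ and $1/\psi$ are nondecreasing, and their product is
$\sigma$. Hence
\begin{equation}\label{eq:cheb}
\langle\nu,\sigma\rangle-\langle\nu,G\rangle\Big\langle\nu,\frac1\psi\Big\rangle
=\frac12\iint\big(G(\sigma)-G(\sigma')\big)
\Big(\frac1{\psi(\sigma)}-\frac1{\psi(\sigma')}\Big)d\nu(\sigma)\,d\nu(\sigma')\ge0 .
\end{equation}
Theorem~\ref{thm:speed}(i), \eqref{eq:relations} and~\eqref{eq:cheb} give, almost
everywhere,
\[
\rho\le a\int_Vg\,d\mu\le\langle\nu,1/\psi\rangle\langle\nu,G\rangle
\le\langle\nu,\sigma\rangle=\rho .
\]
All these inequalities are thus equalities. Where $\rho=0$ we have $f=g=0$ and
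$\nu=\delta_0$. Where $\rho>0$ we deduce that
\[
ag=f\quad\mu\text{-a.e.},\qquad a=\langle\nu,1/\psi\rangle,
\]
and that the integrand in~\eqref{eq:cheb} vanishes for all $\sigma,\sigma'$ in
the support of $\nu$.

One of the two functions $G$, $\psi$ must then be constant on this support.
Otherwise, choose two points of the support at which $G$ differs and two at
which $\psi$ differs. By monotonicity both functions would differ at the
smallest and the largest of these points, which is impossible. Again by
monotonicity, $G$ or $\psi$ is constant on the convex hull of the support. In
either case $1/\psi$ is affine there, because $G\cdot(1/\psi)=\sigma$ and
$\rho>0$. Therefore $a=1/\psi(\rho)$ and $g=\psi(\rho)f$.

\medskip\noindent\textbf{2.} Let $G$ be strictly increasing. By Step~1, $\psi$ is
equal to $\psi(\rho)$ on the support of $\nu$. From $\psi_n\le1$
and~\eqref{eq:jensen} we get
\[
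\big(\psi_n-\psi(\rho)\big)^2\le\psi_n-2\psi(\rho)+\frac{\psi(\rho)^2}{\psi_n}
\le\langle\nu_n,\psi\rangle-2\psi(\rho)+\psi(\rho)^2\langle\nu_n,1/\psi\rangle\wto0 .
\]
Thus $\psi_n\to\psi(\rho)$ in $L^2(\Omega_T)$. Every subsequence has a further
subsequence converging almost everywhere, so Theorem~\ref{thm:speed}(ii) gives
$\rho_n\to\rho$ in $L^1(\Omega_T)$. Since $\sigma_n$ is either
$P^{\varepsilon_n}\rho_n$ or $\rho_n$, it has the same limit.

\medskip\noindent\textbf{3.} If $K$ does not depend on $\sigma$, then $Q$ is a
bounded linear operator on $L^1$ and $q_n\wto Q(\rho,f)$. Otherwise $G$ is
strictly increasing by (S). By Step~2, $K(\sigma_n,v,v')\to K(\rho,v,v')$
boundedly and in measure on $\Omega_T\times V\times V$. Since $f_n\wto f$ in
$L^1$, the same conclusion holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a sequence of type (A) and the subsequence given by
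Theorem~\ref{thm:weak}. Let $\phi$ be a test function as in
Definition~\ref{def:sol}. For large $n$ we have $v^{\varepsilon_n}=v$ on its
support, hence
\[
\int_0^{+\infty}\!\!\int_{\T^d}\int_V
\left[f_n\partial_t\phi+\psi_nf_n\,v\cdot\nabla_x\phi+q_n\phi\right]d\mu\,dx\,dt
+\int_{\T^d}\int_V\bar f^{\varepsilon_n}\phi(0,\cdot)\,d\mu\,dx=0 .
\]
Since $\bar f^{\varepsilon_n}\to\bar f$ in $L^1$, Theorem~\ref{thm:conv} shows that
the weak limit $f$ is a solution. Conservation of mass passes to the weak limit.

To obtain~\eqref{eq:entropy}, we combine Theorem~\ref{thm:entropy} with the last
inequality in~\eqref{eq:jensen}, and integrate against a continuous function
$\zeta(t)\ge0$ with compact support. The resulting left hand side is a convex
lower semicontinuous functional of $(f_n,\sigma_n)$ in $L^1$. As
$(f_n,\sigma_n)\wto(f,\rho)$ and $\zeta$ is arbitrary, \eqref{eq:entropy} holds
for a.e.\ $t$.
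\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Part (a) follows from Theorems~\ref{thm:weak} and~\ref{thm:conv} for sequences
of type (B), by the same passage to the limit in the weak formulation. The
initial datum of the limit is the weak limit of the initial data.

For (b), assume that $G$ is not strictly increasing. Since $G$ is continuous,
vanishes at $0$ and is positive elsewhere, there are $0<\alpha<\beta<\gamma$
with $G(\alpha)=G(\gamma)$. If $G$ is not even nondecreasing, they can be chosen
with $G(\beta)>G(\alpha)$. Take functions $f_n=f_n(x_1)$ with values in
$\{\alpha,\gamma\}$ such that
\[
f_n\wsto f=\beta\,\mathbf 1_{[0,1/2[}(x_1)+\alpha\,\mathbf 1_{[1/2,1[}(x_1).
\]
We have $\rho_n=f_n$, the function $\psi(\rho_n)f_n=G(\alpha)$ is constant, and
$Q(\rho_n,f_n)=0$. Hence the $f_n$ form an admissible sequence of stationary
solutions. No subsequence of $\rho_n$ converges strongly, because $f$ takes the
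value $\beta$ on a set of positive measure. If $G(\beta)>G(\alpha)$, then
$\partial_tf=Q(f,f)=0$, while $v_1\partial_{x_1}G(f)\ne0$ for $\mu$-a.e.\ $v$. In
that case $f$ is not a solution.
\end{proof}

\end{document}
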